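\documentclass[10pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bW}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionN}{Assumption N}
\newtheorem*{assumptionG}{Assumption G}

\begin{document}
\title{Stochastic wave equations with nonlinear damping\\ beyond Hilbert--Schmidt noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
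\maketitle

\begin{abstract}
The nonlinearly damped wave equation on the torus is studied under regularizations of space-time white noise and of other noises with infinite trace. At the critical strength of the damping, the solutions are shown to converge to a Gaussian field, in every dimension, globally in time and without smallness assumptions. In dimensions $d\ge2$ the limit solves a linear wave equation with exactly the damping coefficient predicted by statistical linearization. For $d=1$ this prediction fails: the limit has memory and, for white noise, contains a new independent noise. For convex damping laws of polynomial type all renormalizations are classified, and none has a nonlinear limit.
\end{abstract}

\section{Introduction}

The subject of this article is the initial value problem
\begin{equation}\label{eq:0}
\ddot u+g(\dot u)-\Delta u=Q^{1/2}\dot W\ \text{ in }(0,T)\times\T^d,\qquad u(0)=u_0,\quad \dot u(0)=v_0 .
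\end{equation}
Here $g$ is a damping law such as $g(v)=|v|^{p-2}v$, $\dot W$ is space-time white noise and $Q$ is a spatial covariance operator. We are interested in the case $\operatorname{tr}Q=\infty$, and above all in $Q=I$.

Problem \eqref{eq:0} is the model case of a second order evolution equation with monotone damping. The deterministic theory is due to Lions and Strauss~\cite{LS} and the stochastic theory to Pardoux~\cite{Pa}. Emmrich and \v{S}i\v{s}ka~\cite{ES} allowed random, non-Lipschitz operators and proved convergence of a full discretization, assuming an embedding between the underlying spaces. An It\^o formula that needs no such embedding was given by Gy\"ongy and \v{S}i\v{s}ka~\cite{GS}. For invariant measures we refer to Barbu, Da Prato and Tubaro~\cite{BDT}, and for error estimates to Cai, Cohen and Wang~\cite{CCW} and Klioba~\cite{Kl}.

In all of this work the noise coefficient is Hilbert--Schmidt. When the nonlinearities depend on $u$ alone, much rougher noise is allowed, and the exact condition for function-valued solutions is known, see Dalang~\cite{Da} and Peszat and Zabczyk~\cite{PZ}. We know of no corresponding result for \eqref{eq:0}. There are two obstacles. The velocity of the linear equation ceases to be a function as soon as $\operatorname{tr}Q=\infty$. Moreover, Duhamel's formula does not smooth the velocity at all, so that $g(\dot u)$ is not a perturbation of lower order.

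Our aim is to determine what becomes of \eqref{eq:0} in this regime. As in the scheme of~\cite{ES} we truncate the noise, replacing $Q$ by operators $Q_\ell$ of finite rank, but now $\sigma_\ell^2:=\operatorname{tr}Q_\ell\to\infty$. We also let the damping law depend on $\ell$. The critical choice is $g_\ell(v)=\sigma_\ell G(v/\sigma_\ell)$. The velocity and the damping force are then both of the divergent size $\sigma_\ell$, and the whole function $G$ matters. We prove the following.
\begin{enumerate}[(a)]
\item For $d\ge2$ the solutions converge in mean square to the solution of
\begin{equation}\label{eq:lin}
\ddot u+\gamma(t)\dot u-\Delta u=Q^{1/2}\dot W,\qquad u(0)=u_0,\quad\dot u(0)=v_0,
\end{equation}
where, with $N$ a standard normal variable,
\begin{equation}\label{eq:ode}
\gamma(t)=\E\,G'\big(\sqrt{\theta(t)}\,N\big),\qquad \dot\theta=\tfrac12-\gamma\theta,\quad\theta(0)=0 .
\end{equation}
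\item For $d=1$ the limit is again Gaussian. It is governed by a McKean--Vlasov diffusion, and it solves an equation of the form \eqref{eq:lin} only if $G$ is linear. For white noise and nonlinear $G$ it is not a function of $W$.
\item For convex damping laws of polynomial type, a damping weaker than the critical one disappears, and a stronger one freezes the solution at $u_0$. The latter happens for $g(v)=|v|^{p-2}v$ with any fixed $p>2$.
\end{enumerate}
These results hold however slowly the trace diverges. For the damping laws in (c) and radially nonincreasing spectra, the Hilbert--Schmidt condition is therefore the exact boundary of the nonlinear theory. Statement (a) also says that statistical linearization, a standard closure in random vibration (see Caughey~\cite{Ca}), becomes exact for $d\ge2$ at arbitrary coupling. By (b), it does not for a string.

The closest earlier results concern nonlinearities in $u$. Triviality without renormalization was shown by Albeverio, Haba and Russo~\cite{AHR} and Oh, Okamoto and Robert~\cite{OOR} for wave equations in two dimensions, and by Hairer, Ryser and Weber~\cite{HRW} for the Allen--Cahn equation. For renormalized wave equations and their weak universality see Gubinelli, Koch and Oh~\cite{GKO}. The methods of~\cite{GKO,HRW,OOR} use a gain of regularity that is absent here. Self-consistent Gaussian limits of parabolic equations with random initial data were found by Gabriel, Rosati and Zygouras~\cite{GRZ} and Castillo and Dunlap~\cite{CD}.

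We borrow several ideas. That fluctuations can be identified by homogenizing a linearized equation goes back to Naddaf and Spencer~\cite{NS}. For the use of Malliavin calculus in the fluctuation theory of stochastic heat equations see, for example, Gu and Li~\cite{GL}. Our averaging arguments are related to the resonant averaging of Kuksin~\cite{Ku} and to the geometric optics for dissipative waves of Joly, M\'etivier and Rauch~\cite{JMR}. The independence of oscillations carried by two transversal families of characteristics is known from McLaughlin, Papanicolaou and Tartar~\cite{MPT}.

The assumptions and results are stated in Section~\ref{sec:2}. Section~\ref{sec:3} treats the regularized problem and gives a representation formula for its solution. Section~\ref{sec:4} reduces the passage to the limit to an averaging problem, which is solved for $d\ge2$ in Section~\ref{sec:5} and for $d=1$ in Section~\ref{sec:6}. The classification is proved in Section~\ref{sec:7}.

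\section{Statement of assumptions and results}\label{sec:2}

Let $T>0$ be arbitrary. The torus $\T^d=(\R/2\pi\Z)^d$ carries the normalized Lebesgue measure. We put $H=L^2(\T^d)$ and $\cH=L^2(\T^d;\R^{1+d})$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ in both spaces. Let $W$ be a cylindrical Wiener process on $H$ and $(\F_t)$ its completed filtration. We set $\Omega_T=\Omega\times(0,T)\times\T^d$ and denote the norm of $L^p(\Omega_T)$ by $\|\cdot\|_p$. Convergence in measure refers to $\Omega_T$. The letter $c$ stands for constants that do not depend on $\ell$. The data $u_0,v_0$ are deterministic and smooth.

\begin{assumptionN}
The operators $Q_\ell$ and $Q$ are Fourier multipliers with symbols $q_\ell,q:\Z^d\to[0,1]$. Each $q_\ell$ is finitely supported and is a nonincreasing function of $|k|$. Moreover, $q_\ell\to q$ pointwise and $\sum_kq(k)=\infty$.
\end{assumptionN}

This covers $q(k)=(1+|k|)^{-\alpha}$ for $0\le\alpha\le d$, with $q_\ell=q\mathbf 1_{\{|k|\le\ell\}}$. We put
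\[
\sigma_\ell^2=\sum_kq_\ell(k),\qquad \mu_\ell=\sigma_\ell^{-2}q_\ell,\qquad \tilde W_\ell=\sigma_\ell^{-1}Q_\ell^{1/2}W .
\]
By Fatou's lemma $\sigma_\ell\to\infty$, and we may suppose that $\sigma_\ell\ge1$. The probability measure $\mu_\ell$ is the uniform distribution on a lattice ball $\{|k|\le R\}$, averaged over a random radius $R$. The expected reciprocal cardinality of this ball is $\mu_\ell(0)\le\sigma_\ell^{-2}$. Hence $R\to\infty$ in probability.

We call $G\in C^1(\R)$ \emph{admissible} if it is odd and there are $L,K,m\ge0$ with
\begin{equation}\label{eq:adm}
-L\le G'(y)\le K\min\big\{(1+|y|)^m,\ 1+|y|+|G(y)|\big\}\qquad\forall y\in\R .
\end{equation}
Examples are $|y|^{p-2}y$ with $p\ge2$ and all odd polynomials with positive leading coefficient. To a damping law $g_\ell$ we associate
\[
G_\ell(y):=\sigma_\ell^{-1}g_\ell(\sigma_\ell y).
\]
If $G_\ell$ is admissible then so is $g_\ell$, with the same $L$.

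\begin{assumptionG}
The functions $G_\ell$ and a further function $G$ are admissible with common constants $L,K,m$, and $G_\ell'\to G'$ locally uniformly on $\R\setminus\{0\}$.
\end{assumptionG}

We work with $v=\dot u$ and $X=(v,\nabla u)$. Let $\iota:H\to\cH$ be given by $\iota v=(v,0)$, and let $J(v,w)=(\operatorname{div}w,\nabla v)$. The operator $J$ generates a unitary group $S$ on $\cH$, and $\iota^*S(t)\iota=\cos(t\sqrt{-\Delta})$. The regularized problem is
\begin{equation}\label{eq:1}
dX_\ell=\big(JX_\ell-\iota g_\ell(v_\ell)\big)dt+\iota Q_\ell^{1/2}dW,\qquad X_\ell(0)=X_0:=(v_0,\nabla u_0),
\end{equation}
with $v_\ell=\iota^*X_\ell$ and $u_\ell(t)=u_0+\int_0^tv_\ell(s)\,ds$.

\begin{definition}[Solution]
A solution of \eqref{eq:1} is an adapted process $X_\ell$ in $L^2(\Omega;C([0,T];\cH))$ such that $JX_\ell$ and $g_\ell(v_\ell)$ are square integrable on $\Omega_T$ and \eqref{eq:1} holds in integrated form. We say that the solutions \emph{converge in mean square} if $(u_\ell(t),v_\ell(t))$ converges in $L^2(\Omega;H^{1-s}\times H^{-s})$ for all $t\in[0,T]$ and $s>d/2$.
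\end{definition}

Lemma~\ref{lem:ex} provides a unique solution. The linear problem \eqref{eq:lin} is solved mode by mode. The function $\theta\mapsto\theta\,\E G'(\sqrt\theta N)=\E[\sqrt\theta NG(\sqrt\theta N)]$ is locally Lipschitz on $[0,\infty)$ and bounded below by $-L\theta$. So \eqref{eq:ode} has a unique global solution, and $\theta(t)>0$ for $t>0$.

\begin{theorem}[Convergence for $d\ge2$]\label{thm:main}
Let $d\ge2$ and let Assumptions N and G hold. Then the solutions of \eqref{eq:1} converge in mean square to the solution of \eqref{eq:lin} with $\gamma$ given by \eqref{eq:ode}. Furthermore, $\sigma_\ell^{-2}\E\|v_\ell(t)\|^2\to\theta(t)$.
\end{theorem}

To describe the limit for $d=1$, let $\bW$ be the space of continuous paths $b:[0,T]\to\R$ with $b_0=0$, equipped with Wiener measure. We write $\sE$ and $\sE'$ for integration over $b$ and over a second path $b'$, and $\Pi_n$ for the projection onto the $n$th Wiener chaos in $b$. Let $P$ solve the McKean--Vlasov equation
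\begin{equation}\label{eq:mv}
P_t(b)=b_t-\int_0^t\bar G_s(P_s(b))\,ds,\qquad \bar G_s(y)=\sE'G\Big(\frac{y+P_s(b')}2\Big),
\end{equation}
and put $\Gamma_t(b,b')=\frac12G'\big(\frac12(P_t(b)+P_t(b'))\big)$. For an element $X=(v,w)$ of $\cH$ write $X^\pm=v\pm w$. Given $\tau\in(0,T]$ and a trigonometric polynomial $\Phi\in\cH$, let $\Psi^\pm$ solve on $[0,\tau]$ the linear system
\begin{equation}\label{eq:Psi}
\begin{split}
(\partial_t\mp\partial_x)\Psi^\pm(t,x,b)&=\sE'\big[\Gamma_t(b,b')\big(\Psi^\pm(t,x,b)+\Psi^\mp(t,x,b')\big)\big],\\
\Psi^\pm(\tau,x,b)&=\Phi^\pm(x).
\end{split}
\end{equation}
Both problems are well posed by Lemma~\ref{lem:mv}. Finally, define $Y$, $\psi$ and $\Xi^\pm$ by
\[
Y^\pm=\sE\Psi^\pm,\quad\psi=\iota^*Y,\quad
\Xi^\pm(y,b)=\int_0^\tau\sE\big[\Psi^\pm(t,y\mp t,\cdot)\,\big|\,b_r,\,r\le t\big]\,db_t .
\]
The numbers $\sigma_\ell^2\mu_\ell^{*n}(0)$ lie in $[0,1]$, so the additional hypothesis of the next theorem always holds along a subsequence.

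\begin{theorem}[Convergence for $d=1$]\label{thm:one}
Let $d=1$, let Assumptions N and G hold, and suppose that $c_n=\lim_\ell\sigma_\ell^2\mu_\ell^{*n}(0)$ exists for all $n\ge3$. Let $\Sigma^+$ and $\Sigma^-$ be centred Gaussian linear functionals on $L^2(\T\times\bW)$, independent of each other and of $W$, with $\E\,\Sigma^\pm(\Xi)^2=\sum_{n\ge3}c_n\|\Pi_n\Xi\|_{L^2(\T\times\bW)}^2$.
\begin{enumerate}[(i)]
\item The variables $(X_\ell(\tau),\Phi)$ converge in law, jointly for finitely many $(\tau,\Phi)$ and with $W$, to
\begin{equation}\label{eq:lim1}
(X(\tau),\Phi):=(X_0,Y(0))+\int_0^\tau(\psi,Q^{1/2}dW)+\tfrac12\Sigma^+(\Xi^+)+\tfrac12\Sigma^-(\Xi^-).
\end{equation}
\item If $q(k)\to0$ as $|k|\to\infty$, or if $G$ is linear, then the last two terms vanish and the solutions converge in mean square. For $G(y)=\gamma y$ the limit solves \eqref{eq:lin}.
\item If $G$ is not linear, then $\E[X\,|\,W]$ does not solve \eqref{eq:lin} for any deterministic $\gamma\in L^1(0,T)$. If in addition $q_\ell=\mathbf 1_{\{|k|\le\ell\}}$, then for all small $\tau>0$ the limit of the total momentum $\int_\T v_\ell(\tau)\,dx$ is not a function of $W$. In particular, no subsequence converges in probability.
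\end{enumerate}
\end{theorem}

In the last theorem no scaling is prescribed. For $m\ge0$ let $\mathcal C_m$ be the set of odd $g\in C^1(\R)$ with $g'\ge0$ such that, on $(0,\infty)$, $g'(v)$ is nondecreasing and $v^{-m}g'(v)$ is nonincreasing. It contains all nonnegative combinations of the powers $|v|^{p-2}v$ with $2\le p\le m+2$.

\begin{theorem}[Classification]\label{thm:class}
Let $d\ge1$, let Assumption N hold and let $(g_\ell)$ be any sequence in $\mathcal C_m$. Put $\kappa_\ell=g_\ell'(\sigma_\ell)$.
\begin{enumerate}[(i)]
\item If $\kappa_\ell\to0$, the solutions converge in mean square to the solution of \eqref{eq:lin} with $\gamma=0$.
\item If $(\kappa_\ell)$ is bounded, Theorem~\ref{thm:main} or Theorem~\ref{thm:one} applies along a subsequence.
\item If $\kappa_\ell\to\infty$, then $u_\ell(t)\to u_0$ in $L^2(\Omega;H^{1-s})$ for all $t\in[0,T]$ and $s>d/2$.
\end{enumerate}
Consequently every limit point of $(u_\ell)$ in law is Gaussian, possibly degenerate.
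\end{theorem}

\begin{example}
For $g_\ell(v)=\beta_\ell|v|^{p-2}v$ with $p>2$, the outcome is decided by $\beta=\lim\beta_\ell\sigma_\ell^{p-2}\in[0,\infty]$. If $p=4$, $d\ge2$ and $\beta<\infty$, then $\gamma=3\beta\theta$, and \eqref{eq:ode} gives
\[
\gamma(t)=\sqrt{3\beta/2}\,\tanh\big(\sqrt{3\beta/2}\,t\big).
\]
A fixed odd $g\in C^1(\R)$ with $g'(v)\to\gamma\in\R$ as $v\to\infty$ satisfies Assumption G with $G(y)=\gamma y$. Thus a saturating damping such as $\tanh v$ disappears in the limit, in every dimension.
\end{example}

The proofs proceed as follows. Monotonicity and averaging determine $\sigma_\ell^{-1}X_\ell$ up to $o(1)$. The theorems, however, concern the low modes of $X_\ell$ itself, which are smaller by the factor $\sigma_\ell^{-1}$, that is, by $\ell^{-d/2}$ for white noise. We do not expand to that order. Instead, the Clark--Ocone formula expresses these modes through a backward linear equation with coefficient $G_\ell'(v_\ell/\sigma_\ell)$. The leading order is enough to homogenize that equation.

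\begin{remark}
We treat additive noise only. The uniform lower bound in \eqref{eq:adm} admits $G(y)=\beta(y^3-3y)$, but it excludes divergent negative counterterms, such as Wick ordering at fixed coupling. That case remains open, as does a discontinuous $G$ such as dry friction.
\end{remark}

\section{The regularized problem: existence, uniqueness and a priori estimates}\label{sec:3}

In this section $\ell$ is fixed and is omitted from $g_\ell$, $X_\ell$ and $v_\ell$. The first lemma uses the classical Yosida approximation, see Br\'ezis~\cite{Br}.

\begin{lemma}\label{lem:ex}
Let $g$ be admissible. Then \eqref{eq:1} has a unique solution, and
\begin{equation}\label{eq:energy}
\E\|X(t)\|^2+2\E\int_0^t(g(v),v)\,ds=\|X_0\|^2+\sigma_\ell^2t .
\end{equation}
There are admissible $g^\delta$ with bounded derivatives such that, as $\delta\to0$, $(g^\delta)'\to g'$ locally uniformly and the corresponding solutions converge to $X$ in $L^2(\Omega;C([0,T];\cH))$. The map $g\mapsto g^\delta$ commutes with the scaling $g\mapsto\sigma^{-1}g(\sigma\,\cdot)$. It preserves $L$ and $m$, and replaces $K$ by a constant depending only on $K$ and $L$.
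\end{lemma}

\begin{proof}
Put $\hat g(y)=g(y)+Ly$, $R_\delta=(\mathrm{id}+\delta\hat g)^{-1}$, $\hat g^\delta=\hat g\circ R_\delta$ and $g^\delta(y)=\hat g^\delta(y)-Ly$. The assertions about these functions follow from $|R_\delta y|\le|y|$ and $(\hat g^\delta)'=\big(\hat g'/(1+\delta\hat g')\big)\circ R_\delta$.

For $g^\delta$, Picard iteration gives a mild solution $X^\delta$. Apply It\^o's formula for the squared norm to $X^\delta$ and to the differences between $X^\delta$ and its spatial translates. Since $(g^\delta)'\ge-L$ and the noise is smooth in $x$, this bounds $X^\delta(t)$ in $L^2(\Omega;H^1)$, uniformly in $t$ and $\delta$. Let $j(y)=\int_0^y\hat g^\delta\ge0$. It\^o's formula for $j(v^\delta(t,x))$ gives
\[
\|\hat g^\delta(v^\delta)\|_2^2\le\int_{\T^d}j(v_0)+\int_{\Omega_T}\Big[\hat g^\delta(v^\delta)(\Delta u^\delta+Lv^\delta)+\tfrac12\sigma_\ell^2(\hat g^\delta)'(v^\delta)\Big].
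\]
By the second upper bound in \eqref{eq:adm} and Young's inequality, $\hat g^\delta(v^\delta)$ is bounded in $L^2(\Omega_T)$. Since $y-R_\delta y=\delta\hat g^\delta(y)$ and $\hat g$ is monotone,
\begin{equation}\label{eq:yos}
\big(\hat g^\delta(y)-\hat g^{\delta'}(y')\big)(y-y')\ge-(\delta+\delta')\,|\hat g^\delta(y)|\,|\hat g^{\delta'}(y')| .
\end{equation}
The difference $X^\delta-X^{\delta'}$ has no martingale part. So \eqref{eq:yos} and Gronwall's lemma show that $X^\delta$ converges in $L^2(\Omega;C([0,T];\cH))$ to some $X$. Then $g^\delta(v^\delta)\to g(v)$ in measure and weakly in $L^2(\Omega_T)$, and $X$ is a solution. Uniqueness follows from $g'\ge-L$, and \eqref{eq:energy} from It\^o's formula.
\end{proof}

The next estimate does not depend on an upper bound for the coefficient.

\begin{lemma}\label{lem:back}
Let $a\ge-L$ be bounded and measurable on $(0,T)\times\T^d$, let $\phi$ and $f$ be square integrable and let $\Phi\in\cH$. The mild solution of
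\begin{equation}\label{eq:back}
\dot Y=JY+\iota(a\psi-\phi)+f,\qquad\psi=\iota^*Y,\qquad Y(T)=\Phi,
\end{equation}
satisfies, with $c$ depending only on $L$ and $T$,
\[
\sup_t\|Y(t)\|^2\le c\|\Phi\|^2+c\int_0^T\!\!\int_{\T^d}\Big(\frac{\phi^2}{1+L+a}+|f|^2\Big).
\]
\end{lemma}

\begin{proof}
We have $-\frac12\frac d{dt}\|Y\|^2=(\phi-a\psi,\psi)-(f,Y)$. Now use
\[
\phi\psi-a\psi^2\le(1+L)\psi^2+\frac{\phi^2}{4(1+L+a)}
\]
and Gronwall's lemma.
\end{proof}

For $\lambda\in[0,1]$ let $X^\lambda$ be the solution with initial value $\lambda X_0$, and $v^\lambda=\iota^*X^\lambda$.

\begin{lemma}[Representation formula]\label{lem:rep}
Let $g$ be admissible with bounded derivative, and let $\Phi$ and $\phi$ be deterministic. Let $Y^\lambda$, with $\psi^\lambda=\iota^*Y^\lambda$, solve \eqref{eq:back} pathwise for $a=g'(v^\lambda)$ and $f=0$. Then
\begin{multline}\label{eq:rep}
(X(T),\Phi)+\int_0^T(v,\phi)\,dt\\
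=\int_0^1\E(X_0,Y^\lambda(0))\,d\lambda+\int_0^T\big(\E[\psi^1(t)\,|\,\F_t],Q_\ell^{1/2}dW(t)\big).
\end{multline}
\end{lemma}

\begin{proof}
Let $F^\lambda$ be the left-hand side for $X^\lambda$. The noise $Q_\ell^{1/2}W$ takes values in a finite-dimensional space of smooth functions. Subtracting it from the solution, we see that $F^\lambda$ is a Lipschitz function of $\lambda$ and of the path of $Q_\ell^{1/2}W$.

Replace $\lambda$ by $\lambda+\epsilon\lambda'$ and $W$ by $W+\epsilon\int_0^\cdot h\,ds$, where $h\in L^2(0,T;H)$. The difference quotients of $X^\lambda$ solve a linear equation whose coefficient is bounded and tends to $a$ in $(t,x)$-measure as $\epsilon\to0$. They therefore converge to the solution of
\[
\dot\xi=J\xi-\iota a\iota^*\xi+\iota Q_\ell^{1/2}h,\qquad\xi(0)=\lambda'X_0 .
\]
Since $\frac d{dt}(\xi,Y^\lambda)=(h,Q_\ell^{1/2}\psi^\lambda)-(\iota^*\xi,\phi)$, the directional derivative of $F^\lambda$ is
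\[
\lambda'(X_0,Y^\lambda(0))+\int_0^T(h,Q_\ell^{1/2}\psi^\lambda)\,dt .
\]
A Lipschitz, G\^ateaux differentiable Wiener functional belongs to $\mathbb D^{1,2}$, and its Malliavin derivative is its G\^ateaux derivative~\cite[Chapter~5]{Bo}. By the Clark--Ocone formula~\cite[Proposition~1.3.14]{Nu}, the stochastic integral in \eqref{eq:rep} equals $F^1-\E F^1$. The other integral equals $\E F^1-\E F^0$. Finally, $\E F^0=0$ because $g$ is odd, which makes $F^0$ an odd function of $W$.
\end{proof}

\begin{corollary}\label{cor:apriori}
Let $g$ be admissible. With $c$ depending only on $L$, $T$ and $\|X_0\|$,
\begin{align}
\E|(X(t),\Phi)|^2&\le c\|\Phi\|^2\qquad\forall\Phi\in\cH,\ t\in[0,T],\label{eq:ap1}\\
\E\Big|\int_0^T(v,\phi)\,dt\Big|^2&\le c\sup|\phi|^2\Big(\mathcal N(1)+\int_0^1\mathcal N(\lambda)\,d\lambda\Big)\label{eq:ap2}
\end{align}
for bounded deterministic $\phi$, where $\mathcal N(\lambda)=\int_{\Omega_T}(1+L+g'(v^\lambda))^{-1}$.
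\end{corollary}

\begin{proof}
If $g'$ is bounded, combine \eqref{eq:rep}, It\^o's isometry, $Q_\ell\le I$ and Lemma~\ref{lem:back}. In general, apply this to $g^\delta$ and use bounded convergence in $\mathcal N$.
\end{proof}

By \eqref{eq:ap1} and dominated convergence in the Fourier series, the solutions converge in mean square as soon as $(X_\ell(t),\Phi)$ converges in $L^2(\Omega)$ for every $t$ and every trigonometric polynomial $\Phi$.

\section{Limits from averaging}\label{sec:4}

For an $\R^{1+d}$-valued random field $r$ and $t_0\in\{0,T\}$ we put
\[
D_{t_0}r(t)=\int_{t_0}^tS(t-s)r(s)\,ds .
\]
Adaptedness is not required.

\begin{definition}
A sequence $(r_\ell)$ in $L^2(\Omega_T;\R^{1+d})$ is \emph{non-resonant} if for every $\eta>0$ there is a splitting $r_\ell=r_\ell'+r_\ell''$ in this space such that
\begin{enumerate}[(i)]
\item $\limsup_\ell\|r_\ell''\|_2\le\eta$;
\item for $t_0\in\{0,T\}$ and all $p<\infty$, the norm of $D_{t_0}r_\ell'(t)$ in $L^p(\Omega\times\T^d)$ is bounded in $(\ell,t)$ and tends to zero for each $t$.
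\end{enumerate}
\end{definition}

The following lemma shows that it is enough to solve the forward and the backward equation up to non-resonant errors.

\begin{lemma}\label{lem:stab}
Let Assumptions N and G hold and let $\Phi\in\cH$. Suppose that $\bar X_\ell$ and $\bar Y_\ell$, with $\bar V_\ell=\iota^*\bar X_\ell$ and $\bar\psi_\ell=\iota^*\bar Y_\ell$, are mild solutions of
\begin{align}
d\bar X_\ell&=\big(J\bar X_\ell-\iota G(\bar V_\ell)+r_\ell\big)dt+\iota\,d\tilde W_\ell,&\bar X_\ell(0)&=0,\label{eq:appX}\\
\partial_t\bar Y_\ell&=J\bar Y_\ell+\iota G'(\bar V_\ell)\bar\psi_\ell+f_\ell,&\bar Y_\ell(T)&=\Phi,\label{eq:appY}
\end{align}
where $(r_\ell)$ and $(f_\ell)$ are non-resonant. Suppose that $\bar V_\ell$ and $\bar\psi_\ell$ are bounded in $L^p(\Omega_T)$ for all $p<\infty$. Suppose also that, for almost all $(t,x)$, $\bar V_\ell(t,x)$ converges in law to a variable with no atom at zero. Then $\sigma_\ell^{-1}X_\ell(T)-\bar X_\ell(T)\to0$ in $L^2(\Omega;\cH)$, and
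\begin{equation}\label{eq:key}
(X_\ell(T),\Phi)-\E(X_0,\bar Y_\ell(0))-\int_0^T\big(\E[\bar\psi_\ell(t)\,|\,\F_t],Q_\ell^{1/2}dW(t)\big)\to0
\end{equation}
in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ex} we can replace $g_\ell$ by $g_\ell^{\delta_\ell}$, with $\delta_\ell$ so small that Assumption G persists and $X_\ell$ changes by at most $1/\ell$ in $L^2(\Omega;C([0,T];\cH))$. So we may assume that each $g_\ell'$ is bounded. Fix $\lambda\in[0,1]$ and put
\[
V_\ell=\sigma_\ell^{-1}v_\ell^\lambda,\qquad a_\ell=g_\ell'(v_\ell^\lambda)=G_\ell'(V_\ell),\qquad\bar a_\ell=G'(\bar V_\ell).
\]

\emph{Step 1: the forward equation.} Fix $\eta$, split $r_\ell$, and set $\tilde X_\ell=\bar X_\ell-D_0r_\ell'$ and $\tilde V_\ell=\iota^*\tilde X_\ell$. The difference $Z=\sigma_\ell^{-1}X_\ell^\lambda-\tilde X_\ell$ solves, pathwise,
\[
\dot Z=JZ-\iota\big(G_\ell(V_\ell)-G_\ell(\tilde V_\ell)\big)-\iota\big(G_\ell(\tilde V_\ell)-G(\bar V_\ell)\big)-r_\ell'' .
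\]
As $G_\ell'\ge-L$, we obtain
\[
\E\sup_t\|Z(t)\|^2\le c\big(\sigma_\ell^{-2}+\|G_\ell(\tilde V_\ell)-G(\bar V_\ell)\|_2^2+\|r_\ell''\|_2^2\big).
\]
The middle term tends to zero. Indeed, $\tilde V_\ell-\bar V_\ell\to0$ in every $L^p(\Omega_T)$, and $G_\ell\to G$ locally uniformly with a common polynomial bound. Since $\eta$ is arbitrary, $\sigma_\ell^{-1}X_\ell^\lambda-\bar X_\ell$ tends to zero in $L^2(\Omega_T)$, and in $L^2(\Omega;\cH)$ at each time.

\emph{Step 2: the coefficient.} By hypothesis, the limit superior of the measure of $\{|\bar V_\ell|\notin[\epsilon,1/\epsilon]\}$ tends to zero with $\epsilon$. Step 1 and Assumption G therefore give $a_\ell-\bar a_\ell\to0$ in measure. Put $\hat G_\ell(y)=G_\ell(y)+Ly$ and $p_0=1+1/(m+1)$. By \eqref{eq:adm}, $|\hat G_\ell(y)|\le c(1+|y|)^{m+1}$, and hence
\[
|G_\ell'(y)|^{p_0}\le c\big(1+|y|+|\hat G_\ell(y)|\big)^{p_0}\le c\big(1+y^2+y\hat G_\ell(y)\big).
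\]
Dividing \eqref{eq:energy} by $\sigma_\ell^2$ and using Gronwall's lemma, we conclude that $\|a_\ell\|_{p_0}\le c$.

\emph{Step 3: the backward equation.} Let $Y_\ell^\lambda$ be as in Lemma~\ref{lem:rep}, with $\phi=0$. Split $f_\ell$, and set $\tilde Y_\ell=\bar Y_\ell-D_Tf_\ell'$ and $\tilde\psi_\ell=\iota^*\tilde Y_\ell$. Then $Y_\ell^\lambda-\tilde Y_\ell$ solves \eqref{eq:back} with terminal value zero and with
\[
a=a_\ell,\qquad\phi=\phi_\ell:=\bar a_\ell\bar\psi_\ell-a_\ell\tilde\psi_\ell,\qquad f=-f_\ell'' .
\]
By Step 2, $\phi_\ell\to0$ in measure. Moreover,
\[
\frac{\phi_\ell^2}{1+L+a_\ell}\le2\bar a_\ell^2\bar\psi_\ell^2+c(1+|a_\ell|)\tilde\psi_\ell^2,
\]
and the right-hand side is bounded in $L^p(\Omega_T)$ for $1<p<p_0$. By Vitali's theorem the left-hand side tends to zero in $L^1(\Omega_T)$. Lemma~\ref{lem:back} gives $\limsup_\ell\E\sup_t\|Y_\ell^\lambda-\tilde Y_\ell\|^2\le c\eta^2$. Hence $Y_\ell^\lambda-\bar Y_\ell$ tends to zero in $L^2(\Omega_T)$, and in $L^2(\Omega;\cH)$ at each time.

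We insert this into \eqref{eq:rep}. Since $\|Y_\ell^\lambda(0)\|\le c\|\Phi\|$, dominated convergence applies to the integral over $\lambda$. It\^o's isometry and $Q_\ell\le I$ then yield \eqref{eq:key}.
\end{proof}

\section{Identifying the limit for $d\ge2$. Proof of Theorem~\ref{thm:main}}\label{sec:5}

The dimension enters only through the following lemma.

\begin{lemma}\label{lem:res}
Let $d\ge2$, $n\ge2$, $j\in\Z^d$ and $\epsilon_1,\dots,\epsilon_n\in\{-1,1\}$. If $k_1,\dots,k_n$ are independent with law $\mu_\ell$, then
\[
\omega:=|j+k_1+\dots+k_n|+\epsilon_1|k_1|+\dots+\epsilon_n|k_n|
\]
satisfies $|\omega|\to\infty$ in probability as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We condition on the radii of the lattice balls, relabel and pass to subsequences. It then suffices to treat $k_i$ that are uniform on lattice balls of deterministic radii $R_1\ge\dots\ge R_n\to\infty$ with $R_i/R_2\to\varrho_i\in[0,\infty]$.

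Dropping $j$, and adding to each $k_i$ an independent uniform variable in the unit cube, changes $\omega$ by a bounded amount. The new law of $k_i$ is within $o(1)$, in total variation, of the uniform law on the Euclidean ball. So we may take $j=0$ and $k_i=R_iU_i$, with $U_i$ independent and uniform on the unit ball. It remains to show that $\omega/R_2$ has an almost surely nonzero limit.

If $\varrho_1<\infty$, the limit is
\[
|U_2+U|+\sum_i\epsilon_i\varrho_i|U_i|,\qquad U=\sum_{i\ne2}\varrho_iU_i,
\]
and $U\ne0$ almost surely because $\varrho_1\ge1$. If $\varrho_1=\infty$ and $\epsilon_1=1$, the limit is $+\infty$. If $\varrho_1=\infty$ and $\epsilon_1=-1$, it is
\[
\sum_{i\ge2}\varrho_i\Big(\frac{U_1\cdot U_i}{|U_1|}+\epsilon_i|U_i|\Big).
\]
In the first and third cases, condition on $|U_2|$ and on all $U_i$ with $i\ne2$. The limit is then a strictly increasing function of the component of $U_2/|U_2|$ in a fixed direction. For $d\ge2$ this component has no atoms.
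\end{proof}

Let $\gamma$ and $\theta$ be given by \eqref{eq:ode}, and let $\bar X_\ell$ solve
\[
d\bar X_\ell=(J\bar X_\ell-\gamma\,\iota\bar V_\ell)\,dt+\iota\,d\tilde W_\ell,\qquad\bar X_\ell(0)=0 .
\]
The field $\bar V_\ell=\iota^*\bar X_\ell$ is centred Gaussian and stationary in $x$, with
\begin{gather*}
\E\,\bar V_\ell(t,x)\bar V_\ell(s,y)=\sum_k\mu_\ell(k)C_k(t,s)e^{ik\cdot(x-y)},\\
C_k(t,s)=\int_0^{t\wedge s}M_k(t,r)M_k(s,r)\,dr .
\end{gather*}
Here $M_k(\cdot,r)=\dot w$, where $\ddot w+\gamma\dot w+|k|^2w=0$, $w(r)=0$ and $\dot w(r)=1$. The function $\zeta(t)=e^{-i|k|(t-r)}(\dot w+i|k|w)$ satisfies
\[
\dot\zeta=-\tfrac\gamma2\big(\zeta+e^{-2i|k|(t-r)}\overline\zeta\big),\qquad\zeta(r)=1 .
\]
It is bounded and Lipschitz uniformly in $k$. Integrating the oscillating term by parts, we get $\zeta(t)=E(t,r)+O(1/|k|)$, where $E(t,r)=\exp(-\frac12\int_r^t\gamma)$. Thus $M_k(t,r)=E(t,r)\cos(|k|(t-r))+O(1/|k|)$. Since $\theta(s)=\frac12\int_0^sE(s,r)^2dr$, it follows that
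\begin{equation}\label{eq:cov}
C_k(t,s)=E(t,s)\,\theta(s)\cos(|k|(t-s))+O(1/|k|),\qquad s\le t .
\end{equation}
In particular, the variance $\theta_\ell(t)$ of $\bar V_\ell(t,x)$ is bounded, is positive for $t>0$ and converges to $\theta(t)$.

\begin{lemma}\label{lem:avg2}
Let $d\ge2$. Let $h$ be continuous on $[0,T]\times\R$ with polynomial growth, and suppose that
\[
\E\,h(t,\sqrt{\theta(t)}N)=\E[Nh(t,\sqrt{\theta(t)}N)]=0\qquad\forall t .
\]
Let $\chi$ be a trigonometric polynomial in $x$ whose coefficients are bounded functions of $t$. Then $\iota\chi\,h(t,\bar V_\ell)$ is non-resonant.
\end{lemma}

\begin{proof}
Put $N_\ell=\bar V_\ell/\sqrt{\theta_\ell}$. By dominated convergence, $h(t,\bar V_\ell)-h(t,\sqrt\theta N_\ell)\to0$ in $L^2(\Omega_T)$. In terms of the orthonormal Hermite polynomials $H_n$,
\[
h(t,\sqrt{\theta(t)}\,y)=\sum_{n\ge2}h_n(t)H_n(y),\qquad\sup_t\sum_nh_n(t)^2<\infty .
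\]
The tail of this series, evaluated at $N_\ell$, is small in $L^2(\Omega_T)$ uniformly in $\ell$. We put both errors into $r_\ell''$. It remains to consider, for $n\ge2$, $j\in\Z^d$ and a bounded function $\beta$,
\[
Z_\ell(t)=\int_{t_0}^tS(t-s)\iota\big[\beta(s)e^{ij\cdot x}H_n(N_\ell(s))\big]\,ds .
\]
This is a trigonometric polynomial with coefficients in the $n$th Wiener chaos, and $\E|Z_\ell(t,x)|^2$ does not depend on $x$ by stationarity. All $L^p(\Omega)$-norms are equivalent on a fixed chaos, so we need only treat $p=2$. Boundedness is clear.

Let $\nu_\ell(k)=\mu_\ell(k)C_k(s,s')/\sqrt{\theta_\ell(s)\theta_\ell(s')}$. These are the Fourier coefficients of the correlation of $N_\ell(s)$ and $N_\ell(s')$. The covariance of the $H_n(N_\ell)$ is the $n$th power of that correlation. Hence
\begin{multline*}
\E\|Z_\ell(t)\|^2=\int_{t_0}^t\!\int_{t_0}^t\beta(s)\overline{\beta(s')}\\
\times\sum_{k_1,\dots,k_n}\cos\big((s-s')|j+k_1+\dots+k_n|\big)\prod_{i=1}^n\nu_\ell(k_i)\,ds\,ds' .
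\end{multline*}
The Cauchy--Schwarz inequality gives $\sum_k|\nu_\ell(k)|\le1$. By \eqref{eq:cov}, for $s,s'>0$,
\[
\sum_k\big|\nu_\ell(k)-A(s,s')\mu_\ell(k)\cos(|k|(s-s'))\big|\to0,
\]
where $A$ is symmetric and $A(s,s')=E(s,s')\sqrt{\theta(s')/\theta(s)}\le1$ for $s'\le s$. We substitute this and expand the product of cosines. Up to $o(1)$, $\E\|Z_\ell(t)\|^2$ is then the average, over the signs $\epsilon_i$ and over $k_i$ with law $\mu_\ell$, of
\[
\int_{t_0}^t\!\int_{t_0}^t\beta(s)\overline{\beta(s')}A(s,s')^n\cos\big((s-s')\omega\big)\,ds\,ds' .
\]
This function of $\omega$ is bounded, and it vanishes at infinity by the Riemann--Lebesgue lemma. Lemma~\ref{lem:res} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be a trigonometric polynomial. Let $\bar Y$, with $\bar\psi=\iota^*\bar Y$, solve the deterministic problem $\partial_t\bar Y=J\bar Y+\gamma\iota\bar\psi$, $\bar Y(T)=\Phi$. Then \eqref{eq:appX} and \eqref{eq:appY} hold with $\bar Y_\ell=\bar Y$ and
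\[
r_\ell=\iota\big(G(\bar V_\ell)-\gamma\bar V_\ell\big),\qquad f_\ell=\iota\big(\gamma-G'(\bar V_\ell)\big)\bar\psi .
\]
The function $G(y)-\gamma y$ is odd, and $\E[NG(\sqrt\theta N)]=\gamma\sqrt\theta$ by Gaussian integration by parts. The function $\gamma-G'(y)$ is even, and $\E G'(\sqrt\theta N)=\gamma$. So both sequences are non-resonant by Lemma~\ref{lem:avg2}. The other hypotheses of Lemma~\ref{lem:stab} hold because $\bar V_\ell(t,x)$ is Gaussian with bounded variance $\theta_\ell(t)\to\theta(t)>0$. As $Q_\ell^{1/2}\to Q^{1/2}$ strongly, \eqref{eq:key} gives
\[
(X_\ell(T),\Phi)\to(X_0,\bar Y(0))+\int_0^T(\bar\psi,Q^{1/2}dW)\quad\text{in }L^2(\Omega).
\]
By It\^o's product rule, the right-hand side is $(X(T),\Phi)$ for the solution $X=(\dot u,\nabla u)$ of \eqref{eq:lin}. Since $T$ is arbitrary, convergence in mean square follows from the observation after Corollary~\ref{cor:apriori}. The first conclusion of Lemma~\ref{lem:stab} gives $\sigma_\ell^{-2}\E\|v_\ell(t)\|^2\to\theta(t)$.
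\end{proof}

\section{Identifying the limit for $d=1$. Proof of Theorem~\ref{thm:one}}\label{sec:6}

Now $(JX)^\pm=\pm\partial_xX^\pm$, $(\iota v)^\pm=v$ and $\iota^*X=\frac12(X^++X^-)$. Waves that travel in the same direction are always resonant, and averaging occurs only between the two directions.

We call a function of $(t,x,b,b')$, or of some of these variables, \emph{regular} if it is continuous and bounded by a polynomial in $\|b\|_\infty+\|b'\|_\infty$. Equation \eqref{eq:mv} is a self-stabilizing diffusion of the kind studied by Benachour, Roynette, Talay and Vallois~\cite{BRTV}. We include a proof of the properties that we need.

\begin{lemma}\label{lem:mv}
Equation \eqref{eq:mv} has a unique adapted solution with bounded moments of all orders. It is regular and odd in $b$, and for $t>0$ the law of $P_t$ is equivalent to Lebesgue measure. System \eqref{eq:Psi}, understood along characteristics, has a unique regular solution. This solution is even in $b$, with bounds uniform in $\tau$.
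\end{lemma}

\begin{proof}
For the Lipschitz functions $G^\delta$ of Lemma~\ref{lem:ex}, Picard iteration gives a solution $P^\delta$. Write $P=P_t^\delta(b)$, $P'=P_t^\delta(b')$ and $M^\delta=\frac12(P+P')$. Since $P^{2n-1}+P'^{\,2n-1}$ has the sign of $M^\delta$, It\^o's formula and symmetrization give
\begin{align*}
\frac d{dt}\sE P^{2n}&=n(2n-1)\sE P^{2n-2}-n\,\sE\sE'\big[(P^{2n-1}+P'^{\,2n-1})G^\delta(M^\delta)\big]\\
&\le c(1+\sE P^{2n}).
\end{align*}
So all moments are bounded uniformly in $\delta$. In the same way, by \eqref{eq:yos},
\begin{align*}
\frac d{dt}\sE|P^\delta-P^{\delta'}|^2&=-2\,\sE\sE'\big[(G^\delta(M^\delta)-G^{\delta'}(M^{\delta'}))(M^\delta-M^{\delta'})\big]\\
&\le2L\,\sE|P^\delta-P^{\delta'}|^2+c(\delta+\delta').
\end{align*}
Hence $P^\delta$ converges to a solution. The same computation proves uniqueness, and uniqueness implies oddness.

The functions $\bar G_t(y)$ and $\partial_y\bar G_t(y)\ge-L/2$ are continuous in $(t,y)$ with polynomial growth. Given $\bar G$, equation \eqref{eq:mv} is therefore a one-sided Lipschitz ordinary differential equation for $P-b$. Its solution is continuous in $b$ and satisfies $|P_t(b)|\le c(1+\|b\|_\infty)^{m+1}$. The drift is locally bounded and there is no explosion, so the law of $P$ is equivalent to Wiener measure by Girsanov's theorem.

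Put
\[
\alpha_t(b)=\sE'\Gamma_t(b,b')=\partial_y\bar G_t(P_t(b))\ge-L/2,\qquad(\mathcal K_t\Psi)(b)=\sE'[\Gamma_t(b,b')\Psi(b')].
\]
System \eqref{eq:Psi} is equivalent to
\begin{multline*}
\Psi^\pm(t,x,\cdot)=e^{-\int_t^\tau\alpha}\,\Phi^\pm(x\mp(\tau-t))\\
-\int_t^\tau e^{-\int_t^s\alpha}\,\mathcal K_s\Psi^\mp(s,x\mp(s-t),\cdot)\,ds .
\end{multline*}
The exponentials are bounded and the kernel $\Gamma$ is regular. This Volterra system thus has a unique solution in $C([0,\tau]\times\T;L^2(\bW))^2$, and the formula shows that the solution is regular. It is even because $\Gamma_t(-b,-b')=\Gamma_t(b,b')$.
\end{proof}

We integrate the noise along characteristics:
\[
B_\ell^\pm(y)_t=\int_0^t\tilde W_\ell(ds,y\mp s),\qquad y\in\T .
\]
Each $B_\ell^\pm(y)$ is a standard $(\F_t)$-Brownian motion. With $\rho_\ell(x)=\sum_k\mu_\ell(k)e^{ikx}$,
\begin{equation}\label{eq:brackets}
\begin{split}
d\langle B_\ell^\pm(y),B_\ell^\pm(y')\rangle_t&=\rho_\ell(y-y')\,dt,\\
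d\langle B_\ell^+(y),B_\ell^-(y')\rangle_t&=\rho_\ell(y-y'-2t)\,dt .
\end{split}
\end{equation}
By Parseval's identity, and since $\rho_\ell$ is a mixture of normalized Dirichlet kernels,
\begin{equation}\label{eq:rho}
|\rho_\ell|\le1,\qquad\|\rho_\ell\|_{L^1}\le\|\rho_\ell\|_{L^2}\le\sigma_\ell^{-1},\qquad|\rho_\ell(x)|\le\frac{\sigma_\ell^{-2}}{|\sin(x/2)|}.
\end{equation}
Hence any finitely many of these jointly Gaussian processes, with distinct labels $(\pm,y)$, converge in law to independent Brownian motions.

\begin{lemma}\label{lem:avg1}
Let $h^\pm(t,x,b,b')$ be regular with $\sE'h^\pm=0$. Then the sequence given by
\[
r_\ell^\pm(t,x)=h^\pm\big(t,x,B_\ell^\pm(x\pm t),B_\ell^\mp(x\mp t)\big)
\]
is non-resonant.
\end{lemma}

\begin{proof}
We take $r_\ell''=0$. With $y=x\pm t$,
\[
(D_{t_0}r_\ell)^\pm(t,x)=\int_{t_0}^th^\pm\big(s,y\mp s,B_\ell^\pm(y),B_\ell^\mp(y\mp2s)\big)\,ds .
\]
All moments of this variable are bounded uniformly in $(\ell,t,x)$. Write its second moment as a double integral over $(s,s')$. If $s-s'\notin\pi\Z$, the three Brownian motions in the integrand become independent in the limit. The integrand then tends to zero, because $\sE'h^\pm=0$. Dominated convergence and interpolation finish the proof.
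\end{proof}

For $\Xi\in L^2(\T\times\bW)$ with $\sE\Xi=0$ we put
\[
\Sigma_\ell^\pm(\Xi)=\sigma_\ell\int_\T\Xi(y,B_\ell^\pm(y))\,dy .
\]
Let $\hat\Xi(k)$ denote the Fourier coefficients in $y$. By \eqref{eq:brackets},
\begin{equation}\label{eq:var}
\E\,\Sigma_\ell^\pm(\Xi)^2=\sum_{n\ge1}\sum_{k\in\Z}\sigma_\ell^2\mu_\ell^{*n}(k)\,\sE|\Pi_n\hat\Xi(k)|^2\le\|\Xi\|_{L^2(\T\times\bW)}^2 .
\end{equation}
We need a central limit theorem of Breuer--Major type for these functionals.

\begin{lemma}\label{lem:clt}
On the sum of the chaoses of order at least three, $(\Sigma_\ell^+,\Sigma_\ell^-)$ converges to $(\Sigma^+,\Sigma^-)$ in the sense of finite-dimensional distributions, jointly with $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:var} and density, it suffices to consider $\Xi=e(y)I_n(f)$. Here $n\ge3$, $e$ is a real trigonometric polynomial and $I_n(f)$ is the multiple Wiener integral of a bounded symmetric kernel. Then $\Sigma_\ell^\pm(\Xi)$ is an $n$-fold integral with respect to $W$, with a kernel $F_\ell$. We use the theorems of Nualart--Peccati and Peccati--Tudor~\cite[Theorems~5.2.7 and~6.2.3]{NP}. They state that a vector of multiple integrals of fixed orders converges in law to a Gaussian vector if its covariance matrix converges and, for each component, the contractions $F_\ell\otimes_rF_\ell$ with $1\le r<n$ tend to zero.

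Since $\mu_\ell$ is unimodal,
\[
\sigma_\ell^2|\mu_\ell^{*n}(k+1)-\mu_\ell^{*n}(k)|\le\sum_j|\mu_\ell(j+1)-\mu_\ell(j)|\le2\sigma_\ell^{-2}.
\]
So $\sigma_\ell^2\mu_\ell^{*n}(k)\to c_n$ for every $k$, and \eqref{eq:var} gives the required covariances for equal signs. For opposite signs, \eqref{eq:brackets} and \eqref{eq:rho} bound the covariance by $c\sigma_\ell^2\|\rho_\ell\|_{L^1}^n\le c\sigma_\ell^{2-n}$, which tends to zero. Integrals of different orders are uncorrelated, and this includes the linear functionals of $W$.

Finally,
\begin{align*}
\|F_\ell\otimes_rF_\ell\|^2&\le c\sigma_\ell^4\int_{\T^4}|\rho_\ell(y_1-y_2)\rho_\ell(y_3-y_4)|^r\,|\rho_\ell(y_1-y_3)\rho_\ell(y_2-y_4)|^{n-r}dy\\
&=c\sigma_\ell^4\big\||\rho_\ell|^r*|\rho_\ell|^{n-r}\big\|_{L^2}^2 .
\end{align*}
One of $r$ and $n-r$ is at least two. By Young's inequality and \eqref{eq:rho}, the right-hand side is at most $c\sigma_\ell^4\|\rho_\ell^2\|_{L^1}^2\|\rho_\ell\|_{L^2}^2\le c\sigma_\ell^{-2}$.
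\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(i) We apply Lemma~\ref{lem:stab} on $[0,\tau]$ with
\[
\bar X_\ell^\pm(t,x)=P_t\big(B_\ell^\pm(x\pm t)\big),\qquad\bar Y_\ell^\pm(t,x)=\Psi^\pm\big(t,x,B_\ell^\pm(x\pm t)\big).
\]
The path $B_\ell^\pm(x\pm t)$ does not change along the corresponding characteristic. By \eqref{eq:mv}, equation \eqref{eq:appX} therefore holds with $r_\ell$ of the form in Lemma~\ref{lem:avg1}, for
\[
h^\pm=G\big(\tfrac12(P_t(b)+P_t(b'))\big)-\bar G_t(P_t(b)).
\]
By \eqref{eq:Psi}, equation \eqref{eq:appY} holds with $f_\ell$ of the same form, for
\[
h^\pm=\sE'A^\pm-A^\pm,\qquad A^\pm=\Gamma_t(b,b')\big(\Psi^\pm(t,x,b)+\Psi^\mp(t,x,b')\big).
\]
Both sequences are thus non-resonant. The moment bounds follow from regularity. Moreover, $\bar V_\ell(t,x)$ converges in law to $\frac12(P_t(b)+P_t(b'))$, which has no atoms for $t>0$.

We have $\E\bar Y_\ell(0)=Y(0)$. In the stochastic integral in \eqref{eq:key} we write $\bar\psi_\ell=\frac12(\bar Y_\ell^++\bar Y_\ell^-)$, substitute $x=y\mp t$ and use the stochastic Fubini theorem. As $B_\ell^\pm(y)$ is an $(\F_t)$-Brownian motion, the integral becomes
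\[
\frac{\sigma_\ell}2\sum_\pm\int_\T\int_0^\tau\E\big[\Psi^\pm(t,y\mp t,B_\ell^\pm(y))\,\big|\,\F_t\big]\,dB_\ell^\pm(y)_t\,dy=\frac12\sum_\pm\Sigma_\ell^\pm(\Xi^\pm).
\]
The first chaos $\Pi_1\Xi^\pm$ is obtained by replacing $\Psi^\pm$ with $Y^\pm$. Therefore
\begin{equation}\label{eq:dec}
\begin{split}
(X_\ell(\tau),\Phi)={}&(X_0,Y(0))+\int_0^\tau(\psi,Q_\ell^{1/2}dW)\\
&+\frac12\sum_\pm\Sigma_\ell^\pm(\Xi^\pm-\Pi_1\Xi^\pm)+o(1)
\end{split}
\end{equation}
in $L^2(\Omega)$. Since $\Psi^\pm$ is even in $b$, $\Xi^\pm$ is odd. So $\Xi^\pm-\Pi_1\Xi^\pm$ has only components of order at least three, and Lemma~\ref{lem:clt} gives (i).

(ii) For $n\ge2$ and any integer $R\ge0$,
\[
\sigma_\ell^2\mu_\ell^{*n}(0)=\sum_kq_\ell(k)\mu_\ell^{*(n-1)}(k)\le(2R+1)\sigma_\ell^{-2}+q_\ell(R).
\]
If $q$ vanishes at infinity, all $c_n$ are thus zero. By \eqref{eq:var}, the sum in \eqref{eq:dec} then tends to zero in $L^2(\Omega)$. If $G(y)=\gamma y$, then $\Psi^\pm$ does not depend on $b$, and the sum vanishes identically. In that case \eqref{eq:Psi} reads $\dot Y=JY+\gamma\iota\psi$, which is the adjoint of \eqref{eq:lin}.

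(iii) As $t\to0$, $\partial_y\bar G_t(y)\to\frac12G'(y/2)$, which is not constant. Since $P_t$ has full support,
\begin{equation}\label{eq:nondeg}
\operatorname{Var}\alpha_t>0\quad\text{for all small }t>0 .
\end{equation}
Take $\Phi=(1,0)$, so that $(X_\ell(\tau),\Phi)$ is the total momentum. Then $\Psi^+=\Psi^-=:\Psi^\tau$ is independent of $x$, and $\partial_t\Psi^\tau=(\alpha_t+\mathcal K_t)\Psi^\tau$ with $\Psi^\tau(\tau)=1$. By regularity and $\mathcal K_t1=\alpha_t$,
\begin{equation}\label{eq:exp}
\Psi^\tau(t)=1-2(\tau-t)\alpha_t+o(\tau-t)\quad\text{in }L^2(\bW),
\end{equation}
uniformly as $\tau-t\to0$. Since $\Gamma_t$ is symmetric, $\psi^\tau=\sE\Psi^\tau$ satisfies $\partial_t\psi^\tau=2\sE[\alpha_t\Psi^\tau]$. Hence
\[
\partial_t\log\psi^\tau(t)=2\,\sE\alpha_t-4(\tau-t)\operatorname{Var}\alpha_t+o(\tau-t).
\]
Suppose that $\E[X\,|\,W]$ solved \eqref{eq:lin}. Comparing the stochastic integrals for the zero mode, and noting that $q(0)>0$, we would get $\psi^\tau(t)=\exp(-\int_t^\tau\gamma)$. The left-hand side above would then be independent of $\tau$, which contradicts \eqref{eq:nondeg}.

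Now let $q_\ell=\mathbf 1_{\{|k|\le\ell\}}$. By Riemann sums, $c_n$ is twice the density at zero of a sum of $n$ independent uniform variables on $[-1,1]$, so $c_n>0$. The variable $\alpha_t$ depends only on $(b_r)_{r\le t}$. By \eqref{eq:nondeg} and \eqref{eq:exp}, the integrand of $\Xi^\pm$ is therefore not deterministic when $\tau$ is small and $t<\tau$ is close to $\tau$. Thus $\Xi^\pm\ne\Pi_1\Xi^\pm$, and the part of \eqref{eq:lim1} that is independent of $W$ has positive variance. A limit in probability would be a function of $W$, so none exists.
\end{proof}

\section{Proof of the classification}\label{sec:7}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We have $G_\ell\in\mathcal C_m$ and $G_\ell'(1)=\kappa_\ell$. The definition of $\mathcal C_m$ gives, for $y\in\R$ and $\vartheta\ge1$,
\begin{equation}\label{eq:doub}
G_\ell'(y)\le G_\ell'(\vartheta y)\le\vartheta^mG_\ell'(y),\qquad y^2G_\ell'(y)\le(m+1)\,yG_\ell(y).
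\end{equation}
It follows that $0\le G_\ell'(y)\le\kappa_\ell(1+|y|)^m$ and $G_\ell'\le\kappa_\ell+(m+1)|G_\ell|$. So each $G_\ell$ is admissible with $L=0$, and the constants are uniform if $(\kappa_\ell)$ is bounded.

In that case the functions $G_\ell'$ are equicontinuous on compact subsets of $(0,\infty)$ by \eqref{eq:doub}. A subsequence converges locally uniformly there. The limit is monotone, so it extends continuously to zero. Assumption G then holds, which proves (ii). If $\kappa_\ell\to0$, it holds for the whole sequence with $G=0$. Statement (i) follows from Theorem~\ref{thm:main} or, by passing to subsequences, from Theorem~\ref{thm:one}(ii).

Let now $\kappa_\ell\to\infty$. Fix $\lambda\in[0,1]$ and put $V=\sigma_\ell^{-1}v_\ell^\lambda$. It suffices to prove that
\begin{equation}\label{eq:goal}
G_\ell'(V)\to\infty\quad\text{in measure.}
\end{equation}
Indeed, \eqref{eq:ap2} and bounded convergence then show that every Fourier coefficient of $u_\ell(t)-u_0$ tends to zero in $L^2(\Omega)$, and \eqref{eq:ap1} yields (iii).

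To prove \eqref{eq:goal} we show that the noise keeps $V$ away from zero. For large $\ell$ choose $y_\ell\in(0,1]$ with $y_\ell G_\ell'(y_\ell)=1$. By \eqref{eq:doub}, $y_\ell^{m+1}\kappa_\ell\le1$, so $y_\ell\to0$. Let $t_j=\min\{jy_\ell^2,T\}$. For fixed $j$, let $W'$ be a cylindrical Wiener process that agrees with $W$ up to time $t_j$ and whose later increments are independent of $W$. Primes will denote objects driven by $W'$. For $t\in[t_j,t_{j+1})$ set
\begin{gather*}
Z(t)=\int_{t_j}^tS(t-s)\iota\,d\tilde W_\ell(s),\qquad z=\iota^*Z,\qquad\tilde z=z-z',\\
R=\sigma_\ell^{-1}\big(X_\ell^\lambda-(X_\ell^\lambda)'\big)-(Z-Z'),\qquad r=\iota^*R=V-V'-\tilde z .
\end{gather*}
Then $R(t_j)=0$ and $\dot R=JR-\iota(G_\ell(V)-G_\ell(V'))$. By monotonicity, the product $(G_\ell(V)-G_\ell(V'))\,r$ can be negative only where $V-V'$ lies between $0$ and $\tilde z$. Consequently
\[
\frac12\frac d{dt}\|R\|^2\le\int_{\T^d}\tilde z^2\,G_\ell'(|V|+|\tilde z|)\,dx .
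\]
Let $\epsilon\in(0,1)$. Distinguishing whether or not $|\tilde z|\le\epsilon|V|$, we get from \eqref{eq:doub}
\[
\tilde z^2G_\ell'(|V|+|\tilde z|)\le2^m\epsilon^2V^2G_\ell'(V)+(2/\epsilon)^m\tilde z^2G_\ell'(\tilde z).
\]
By \eqref{eq:energy} and \eqref{eq:doub}, $\int_{\Omega_T}V^2G_\ell'(V)\le c$. The variable $\tilde z(t,x)$ is centred Gaussian with variance at most $2y_\ell^2$, so $\E[\tilde z^2G_\ell'(\tilde z)]\le cy_\ell^2G_\ell'(y_\ell)=cy_\ell$. Integrating twice in time and summing over $j$, we arrive at
\[
\|r\|_2^2\le c\,y_\ell^2\big(\epsilon^2+\epsilon^{-m}y_\ell\big).
\]
As $\epsilon$ is arbitrary, $\|r/y_\ell\|_2\to0$.

On the other hand, $V-r=z+(V'-z')$. The second summand is a function of $W'$ and hence independent of $z$. The variable $z(t,x)$ is Gaussian with variance
\[
\sum_k\mu_\ell(k)\int_0^{t-t_j}\cos^2(|k|s)\,ds\ge\tfrac14(t-t_j).
\]
Therefore $\P(|V-r|(t,x)\le2\epsilon y_\ell)\le c\epsilon y_\ell(t-t_j)^{-1/2}$. The integral of this bound over $(0,T)$ is at most $c\epsilon$. Together with $\|r/y_\ell\|_2\to0$, this shows that the set $\{|V|\le\epsilon y_\ell\}$ has measure at most $c\epsilon+o(1)$. Outside that set,
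\[
G_\ell'(V)\ge\epsilon^mG_\ell'(y_\ell)=\epsilon^m/y_\ell\to\infty .
\]
This proves \eqref{eq:goal} and hence the theorem.
\end{proof}

\end{document}
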